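\documentclass[10pt]{article}
\usepackage[left=3.5cm,top=3cm,right=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newenvironment{dem}{\noindent \textit{Proof:} }{\quad \hfill $\square$\medskip}
\numberwithin{equation}{section}
\titleformat{\section}[hang]{\scshape}{\thesection.}{0.5cm}{\filcenter}
\titleformat{\subsection}[hang]{\itshape}{\thesubsection.}{0.2cm}{\filright}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
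\newcommand{\fu}{\mathfrak u}
\newcommand{\Std}{\operatorname{Std}}

\begin{document}

\title{\bf\normalsize A SHORT PROOF OF GRADED CELLULARITY FOR\\ TEMPERLEY-LIEB ALGEBRAS OF TYPE A AND B.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Plaza and Ryom-Hansen that the blob algebra and the Temperley-Lieb algebra at roots of unity are graded cellular. We obtain the same bases, and we show that their cell modules are the standard modules. Both algebras are treated at once, using the fact that the product of two consecutive Jucys-Murphy elements acts on a Temperley-Lieb generator by a scalar.
\end{abstract}

\section{Introduction.}

This paper concerns the Temperley-Lieb algebra $Tl_n(q)$ and its type $B$ analogue, the blob algebra $b_n(m)$ of Martin and Saleur \cite{MS}. Both have bases of planar diagrams, and both are quotients of cyclotomic Hecke algebras. By the work of Brundan and Kleshchev \cite{BK}, these Hecke algebras are Khovanov-Lauda-Rouquier (KLR) algebras, and so they carry a $\Z$-grading.

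\medskip
Plaza and Ryom-Hansen \cite{PR} proved that the grading descends to $b_n(m)$ and $Tl_n(q)$. Their main theorem says that certain monomials $\psi_{\fs\ft}$ in the KLR generators form a graded cellular basis of $b_n(m)$. They compare these monomials with the diagrams. This requires a partial order on diagrams, a case analysis showing that the Jucys-Murphy elements act triangularly, and the seminormal forms of \cite{Mat}. For $Tl_n(q)$ they use a separate argument, based on the Hu-Mathas basis \cite{HM} and on results of H\"arterich \cite{Har}.

\medskip
Other proofs have appeared since, as special cases of more general theorems. Lobos and Ryom-Hansen \cite{LR} treat generalized blob algebras. They prove spanning by an inductive straightening of KLR diagrams together with a theory of Garnir tableaux, and they prove independence by seminormal forms. Bowman \cite{Bow} obtains such bases from diagrammatic Cherednik algebras, and Bowman, Cox, Hazi and Michailidis \cite{BCHM} obtain them from paths in an alcove geometry. A two-boundary version was recently given in \cite{BDDMP}. We do not aim at the generality of these papers.

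\medskip
Our proof starts from the identity
\[
L_rL_{r+1}U_r\in\C\, U_r ,
\]
where the $L_r$ are the Jucys-Murphy elements and the $U_r$ are the Temperley-Lieb generators. It implies that $L_{r+1}$ satisfies a quadratic equation over $\C[L_r]$. Hence each letter of a residue sequence has at most two possible successors. This observation takes the place of the inductive straightening: the Garnir relations hold because the idempotents involved vanish in the relevant quotient. The $\psi_{\fs\ft}$ therefore span, and a dimension count finishes the proof. We need no order on tableaux, no deformation of the parameters and no cellular basis of the Hecke algebra. In particular, we bypass the triangularity results of \cite{PR} and do not reprove them.

\medskip
Several ingredients are borrowed. The basis is that of \cite{PR}, as is the idea of grading $b_n(m)$ through the presentation of Martin and Woodcock \cite{MW}. The plan of proving spanning first is used in \cite{LR,BCHM}, and reduction by Coxeter length and Garnir relations is familiar from graded Specht modules \cite{BKW,KMR}. We claim no novelty for the displayed identity. It is the Temperley-Lieb counterpart of a relation in Nazarov's affine Brauer algebra \cite{Naz}, and related calculations in affine Temperley-Lieb algebras can be found in \cite{HMR,BGJST}. Our contribution is to derive the theorem from it.

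\medskip
The paper is arranged as follows. Section 2 states the three results that we quote: the presentations of the two algebras as Hecke quotients, the Brundan-Kleshchev isomorphism, and the classical diagram bases. Section 3 proves the identity and draws its consequences. In Section 4 we grade the algebras, and in Section 5 we prove the main theorem. Section 6 identifies the cell modules with the standard modules, and Section 7 contains two examples.

\section{Notation and background.}

As in \cite{PR}, we work over $\C$, and $q$ is a primitive $l$'th root of unity with $l\geq3$ odd. We put $I=\Z/l\Z$ and $[r]=(q^r-q^{-r})/(q-q^{-1})$.

\subsection{The algebras.}

\begin{defi}
The Temperley-Lieb algebra $Tl_n(q)$ has generators $U_1,\dots,U_{n-1}$ and relations
\[
U_r^2=-[2]U_r,\qquad U_rU_sU_r=U_r\ \ (|r-s|=1),\qquad U_rU_s=U_sU_r\ \ (|r-s|>1).
\]
For an integer $m\not\equiv0,\pm1 \bmod l$, the blob algebra $b_n(m)$ has one more generator $e$, and the further relations
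\[
e^2=e,\qquad U_1eU_1=-\tfrac{[m-1]}{[m]}\,U_1,\qquad eU_r=U_re\ \ (r>1).
\]
\end{defi}

The condition on $m$ is the standing hypothesis of \cite{PR}. Put $Q=q^m$ and let $k\in I$ satisfy $2k=m$. To treat both algebras together we use the following notation.
\[
\begin{array}{c|c|c|c|c}
 & \A & v & (\alpha,\beta) & L_1\\ \hline
\text{type }A & Tl_n(q) & q^{-1} & (0,-1) & 1\\
\text{type }B & b_n(m) & q & (-k,k) & Q-(Q-Q^{-1})e
\end{array}
\]
In both types $v^2$ has order $l$, and
\begin{equation}\label{ab}
\beta-\alpha\neq0,1\ \text{ in } I,\qquad (L_1-v^{2\alpha})(L_1-v^{2\beta})=0 .
\end{equation}

Let $\HH$ be the Hecke algebra with generators $L_1,T_1,\dots,T_{n-1}$. The $T_r$ satisfy the braid relations and $(T_r-q^2)(T_r+1)=0$. In type $A$ we set $L_1=1$. In type $B$ we impose $(L_1-Q)(L_1-Q^{-1})=0$, and we require $L_1$ to commute with $T_1L_1T_1$ and with $T_r$ for $r>1$. The Jucys-Murphy elements are defined by $L_{r+1}=q^{-2}T_rL_rT_r$. They generate a commutative algebra $\LL$, and $T_r$ commutes with $L_rL_{r+1}$ and with $L_s$ for $s\neq r,r+1$.

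The next result is classical in type $A$, see \cite[\S2.11]{GHJ}. In type $B$ it is \cite[Proposition 4.2]{MW}.

\begin{teo}\label{quotient}
Put $g_r=U_r+v$. There is a surjection $\Phi:\HH\to\A$ with $L_1\mapsto L_1$, and with $T_r\mapsto -qg_r$ in type $A$ and $T_r\mapsto qg_r$ in type $B$. In type $A$ its kernel is generated by
\[
x=1+T_1+T_2+T_1T_2+T_2T_1+T_1T_2T_1 .
\]
In type $B$ its kernel is generated by two idempotents $\epsilon_+,\epsilon_-$ that satisfy $L_1\epsilon_\pm=Q^{\pm1}\epsilon_\pm$ and $L_2\epsilon_\pm=q^{-2}Q^{\pm1}\epsilon_\pm$. The kernel is zero for $n\leq2$ in type $A$, and for $n=1$ in type $B$.
\end{teo}

We use the same symbols for elements of $\HH$ and for their images in $\A$. Thus $L_{r+1}=g_rL_rg_r$ in $\A$, and $U_r$ commutes with $L_rL_{r+1}$ and with $L_s$ for $s\neq r,r+1$.

\subsection{The KLR generators.}

For $\bi\in I^n$, let $e(\bi)\in\LL$ be the projection onto the simultaneous generalized eigenspace on which each $L_r$ has eigenvalue $v^{2i_r}$. These orthogonal idempotents add up to $1$. Together with the nilpotent elements
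\[
y_r=\sum_{\bi}(1-v^{-2i_r}L_r)e(\bi)
\]
they generate $\LL$. For a word $\bu\in I^r$, we let $e(\bu)$ be the sum of the $e(\bi)$ such that $\bi$ begins with $\bu$. This is a polynomial in $L_1,\dots,L_r$, and it is understood to be $0$ if $r>n$. The symmetric group $\Sn$, with generators $s_r=(r,r+1)$, acts on $I^n$ by place permutation.

We need the following part of \cite[Main Theorem]{BK}. In type $A$ our residues are the negatives of those in \cite{BK}, which does not affect the statement.

\begin{teo}\label{KLR}
The algebra $\HH$ is generated by $\LL$ and elements $\psi_1,\dots,\psi_{n-1}$, where $\psi_r$ is given by a formula in $T_r,L_r,L_{r+1}$ that does not depend on $n$. It is $\Z$-graded with $\deg e(\bi)=0$ and $\deg y_r=2$, and with $\deg\psi_re(\bi)$ equal to $-2$, $1$ or $0$ according as $i_r-i_{r+1}$ is $0$, $\pm1$ or neither. It has an anti-involution $*$ fixing all $e(\bi),y_r,\psi_r$. Moreover, with $B_r=\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1}$, we have
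\begin{align}
&\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r\psi_s=\psi_s\psi_r\quad(|r-s|>1),\label{K1}\\
&\LL\psi_r\subseteq\psi_r\LL+\LL,\qquad \psi_r^2\in\LL,\qquad B_r\in\LL,\label{K2}\\
&\psi_r^2e(\bi)=e(\bi)\quad\text{if } i_r-i_{r+1}\neq0,\pm1,\label{K3}\\
&B_re(\bi)=\pm e(\bi)\quad\text{if } i_r=i_{r+2}=i_{r+1}+1.\label{K4}
\end{align}
\end{teo}

For each $w\in\Sn$ we fix an arbitrary reduced expression $s_{r_1}\cdots s_{r_p}$ and put $\psi_w=\psi_{r_1}\cdots\psi_{r_p}$.

\subsection{Tableaux and diagrams.}

Let $\Lambda$ be the set of pairs $\lambda=(\lambda_1,\lambda_2)$ of non-negative integers with sum $n$, where in type $A$ we also require $\lambda_1\geq\lambda_2$. We picture $\lambda$ as two rows of boxes and put $h(\lambda)=\min(\lambda_1,\lambda_2)$. We order $\Lambda$ by declaring $\mu>\lambda$ when $h(\mu)>h(\lambda)$.

A $\lambda$-tableau is a filling of the boxes with $1,\dots,n$, and $\Sn$ acts on tableaux by permuting the entries. A tableau is standard if it increases along the rows and, in type $A$, also down the columns. We write $\Std(\lambda)$ for the set of standard $\lambda$-tableaux. The boxes of the first row have residues $\alpha,\alpha+1,\dots$ and those of the second row have residues $\beta,\beta+1,\dots$.

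Let $h=h(\lambda)$. The tableau $\ft^\lambda$ has $1,3,\dots,2h-1$ at the start of the first row, $2,4,\dots,2h$ at the start of the second row, and $2h+1,\dots,n$ in order in the remaining boxes. Its residue sequence $\bi^\lambda$ consists of the zigzag word
\[
\bz_h=(\alpha,\beta,\alpha+1,\beta+1,\dots,\alpha+h-1,\beta+h-1)
\]
followed by $n-2h$ consecutive residues. These start at $\alpha+h$ if the first row is the longer one, and at $\beta+h$ if the second is. For $\ft\in\Std(\lambda)$, define $d(\ft)\in\Sn$ by $\ft=d(\ft)\ft^\lambda$.

\medskip
Recall that $\A$ has a basis of planar diagrams, in which $U_r$ has one cup on each edge and $e$ is the identity diagram with a blob on its first line. Let $D_h$ be the span of the diagrams with at least $h$ cups on each edge. In type $B$ and for $2h<n$, let $D_h^\bullet$ be spanned by $D_{h+1}$ and the diagrams with exactly $h$ cups on each edge and a blob on the leftmost through line. The following facts are well known, see \cite{MS,GL,GL2} and the appendix of \cite{CGM}.

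\begin{teo}\label{diagrams}
The spaces $D_h$ and $D_h^\bullet$ are ideals. In type $A$, and in type $B$ when $2h=n$, attach the shape $(n-h,h)$ to $D_h/D_{h+1}$. Otherwise attach $(n-h,h)$ to $D_h^\bullet/D_{h+1}$ and $(h,n-h)$ to $D_h/D_h^\bullet$. As a left module, the quotient attached to $\lambda$ is a direct sum of $|\Std(\lambda)|$ copies of the standard module $\Delta(\lambda)$, which has dimension $|\Std(\lambda)|$. In particular
\begin{equation}\label{dim}
\dim\A=\sum_{\lambda\in\Lambda}|\Std(\lambda)|^2 .
\end{equation}
\end{teo}

Only (\ref{dim}) is used before Section 6.

\section{Jucys-Murphy elements.}

All calculations in this section take place in $\A$. For $1\leq r<n$ we put
\begin{equation}\label{ZN}
Z_r=L_rL_{r+1}-v^{2(\alpha+\beta+r-1)},\qquad
N_r=L_{r+1}-v^2L_r=U_rL_rU_r+vU_rL_r+vL_rU_r .
\end{equation}

\begin{lem}\label{key}
We have $Z_rU_r=U_rZ_r=0$ and $N_rZ_r=0$.
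\end{lem}

\begin{dem}
The defining relations give
\begin{equation}\label{slide}
g_rU_r=-v^{-1}U_r,\qquad g_rg_sU_r=vU_sU_r\quad(|r-s|=1).
\end{equation}
We prove $Z_rU_r=0$ by induction on $r$. In type $A$ we have $L_1L_2U_1=g_1^2U_1=v^{-2}U_1$. In type $B$ the relation for $U_1eU_1$ reads $U_1L_1U_1=-q(Q+Q^{-1})U_1$, and so
\[
L_1L_2U_1=-q^{-1}L_1(U_1+q)L_1U_1=L_1(Q+Q^{-1}-L_1)U_1=U_1 .
\]
This settles $r=1$. Suppose now that $L_rL_{r+1}U_r=cU_r$ with $c\in\C$. We have $L_{r+1}L_{r+2}=g_rg_{r+1}L_rL_{r+1}g_{r+1}g_r$, and two applications of (\ref{slide}) give
\[
L_{r+1}L_{r+2}U_{r+1}=v\,g_rg_{r+1}L_rL_{r+1}U_rU_{r+1}
=vc\,g_rg_{r+1}U_rU_{r+1}=v^2c\,U_{r+1}.
\]
This completes the induction. The other two equations follow from (\ref{ZN}), because $Z_r$ commutes with $U_r$ and $L_r$.
\end{dem}

Call a word $\bu$ a \emph{shuffle} if, for some $s,t\geq0$, it is obtained by interleaving $(\alpha,\dots,\alpha+s-1)$ and $(\beta,\dots,\beta+t-1)$. We then call $\alpha+s$ and $\beta+t$ its \emph{addable residues}.

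\begin{lem}\label{branch}
Let $\bu$ be a shuffle of length $r<n$, with addable residues $a$ and $b$.
\begin{enumerate}
\item[(i)] We have $e(\bu,j)=0$ unless $j\in\{a,b\}$.
\item[(ii)] If $a\neq b$, and if $r=0$ or $y_re(\bu)=0$, then $y_{r+1}e(\bu)=0$.
\end{enumerate}
\end{lem}

\begin{dem}
For $r=0$ use (\ref{ab}). For $r>0$, the last letter $u_r$ is $a-1$ or $b-1$, and $a+b=\alpha+\beta+r$. Substituting $v^{2u_r}$ for $L_r$ in $N_rZ_r$ therefore gives
\[
v^{2u_r}(L_{r+1}-v^{2a})(L_{r+1}-v^{2b}).
\]
By Lemma \ref{key}, this element kills every vector on which $L_r$ acts by $v^{2u_r}$. If $e(\bu,j)\neq0$, then $e(\bu,j)\A$ contains such a vector on which $L_{r+1}$ acts by $v^{2j}$. This proves (i). In (ii), $L_r$ acts by $v^{2u_r}$ on all of $e(\bu)\A$. Hence $L_{r+1}$ is diagonalizable there, that is, $y_{r+1}e(\bu)=0$.
\end{dem}

We now set
\[
f_h=e(\bz_h),\qquad J_h=\A f_h\A,\qquad e_\lambda=e(\bi^\lambda).
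\]
Then $\A=J_0\supseteq J_1\supseteq\cdots$, and $J_h=0$ for $2h>n$.

\begin{lem}\label{zigzag}
Let $2h\leq n$, and put $a=\alpha+h$ and $b=\beta+h$.
\begin{enumerate}
\item[(i)] We have $y_rf_h=0$ for $r\leq\min(2h+1,n)$.
\item[(ii)] In type $A$ we have $e(\bz_h,b)=0$.
\item[(iii)] In both types we have $e(\bz_h,b,a)\in J_{h+1}$.
\end{enumerate}
\end{lem}

\begin{dem}
The addable residues of a prefix of $\bz_h$ are $\alpha+j,\beta+j$ or $\alpha+j+1,\beta+j$ for some $j$. They are distinct by (\ref{ab}), so (i) follows by repeated use of Lemma \ref{branch}(ii).

Part (ii) holds for $h=0$ because $L_1=1$. For $0<2h<n$ we have $(\bz_h,b)=(\bz_{h-1},b,b-1,b)$. Now $e(\bz_{h-1},b-1)=0$ by induction, and $e(\bz_{h-1},b,b)=0$ by Lemma \ref{branch}(i). By (\ref{K1}), both $\psi_{2h-1}$ and $\psi_{2h}$ kill $e(\bz_h,b)$. So $e(\bz_h,b)=0$ by (\ref{K4}).

In type $A$, (iii) follows from (ii). In type $B$ we may assume $2h+2\leq n$. Since $b-a=m\neq0,\pm1$, (\ref{K1}) and (\ref{K3}) give $e(\bz_h,b,a)=\psi_{2h+1}f_{h+1}\psi_{2h+1}$.
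\end{dem}

\begin{lem}\label{tail}
Let $2h\leq n$. Modulo $J_{h+1}$ we have
\[
f_h\equiv\sum_{h(\lambda)=h}e_\lambda,\qquad y_rf_h\equiv0\quad(1\leq r\leq n).
\]
\end{lem}

\begin{dem}
For $2h=n$ this is Lemma \ref{zigzag}(i), so let $2h<n$. Keep $a$ and $b$ as in that Lemma. By Lemma \ref{branch}(i) we have $f_h=e(\bz_h,a)+e(\bz_h,b)$, and the second summand is zero in type $A$.

We claim that $U_rf_h\equiv0$ for $2h<r<n$. First let $r=2h+1$. Unless $i+j=a+b$, the element $Z_r$ acts invertibly on $e(\bz_h,i,j)\LL$, and then $U_re(\bz_h,i,j)=0$ because $U_rZ_r=0$. Therefore
\[
U_rf_h=U_r\bigl(e(\bz_h,a,b)+e(\bz_h,b,a)\bigr),
\]
which lies in $J_{h+1}$ by Lemma \ref{zigzag}(iii). For $r>2h$ the element $U_r$ commutes with $f_h$. So $U_{r+1}f_h=U_{r+1}(U_rf_h)U_{r+1}$, and the claim follows by induction.

By (\ref{ZN}) we now have $L_{r+1}f_h\equiv v^2L_rf_h$ for $2h<r<n$. Let $j\in\{a,b\}$. Together with Lemma \ref{zigzag}(i), this shows that each $L_r$ acts on the image of $e(\bz_h,j)$ by the scalar $v^{2i_r}$, where $\bi=(\bz_h,j,j+1,\dots)$. Hence this image equals that of $e(\bi)$ and is killed by every $y_r$. These words $\bi$, with $j=b$ omitted in type $A$, are exactly the $\bi^\lambda$ with $h(\lambda)=h$.
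\end{dem}

\section{Grading the two algebras.}

\begin{teo}\label{graded}
The kernel of $\Phi$ is a graded ideal that is stable under $*$. Hence $\A$ inherits the grading and the anti-involution of $\HH$. In type $B$ the kernel is generated by $e(k,k-1)$ and $e(-k,-k-1)$.
\end{teo}

\begin{dem}
In type $B$, Lemma \ref{branch}(i) and $m\neq\pm1$ show that $\Phi$ kills $e(k,k-1)$ and $e(-k,-k-1)$. On the other hand, $\epsilon_\pm=e(\pm k,\pm k-1)\epsilon_\pm$ in $\HH$ by Theorem \ref{quotient}. So these two idempotents generate the kernel. They have degree zero and are fixed by $*$.

In type $A$ it is enough to show that $\C x$ is graded and $*$-stable. We may take $n=3$, since the inclusion of the Hecke algebra on three strands respects degrees and $*$. Let $\chi:\HH\to\C$ be the character $T_r\mapsto q^2$. Comparing coefficients in the basis $\{T_w\}$ shows that $\C x$ is both the left and the right annihilator of $\ker\chi$. Now $\chi$ sends $e(0,-1,-2)$ to $1$ and the other $e(\bi)$ to $0$. It kills the $y_r$ because they are nilpotent, and it kills the $\psi_r$ by (\ref{K1}). Thus $\ker\chi$ is graded and $*$-stable, and therefore so is $\C x$.
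\end{dem}

\section{The graded cellular basis.}

We recall the definition from \cite{GL,HM}. A basis $\{c_{\fs\ft}\mid\lambda\in\Lambda,\ \fs,\ft\in\Std(\lambda)\}$ of $\A$ is \emph{graded cellular} if it satisfies three conditions. First, $c_{\fs\ft}\mapsto c_{\ft\fs}$ defines an anti-automorphism. Second, $c_{\fs\ft}$ is homogeneous of degree $\deg\fs+\deg\ft$ for some integer valued function $\deg$ on tableaux. Third, for every $z\in\A$ we have
\[
z\,c_{\fs\ft}\equiv\sum_{\fu\in\Std(\lambda)}r_\fu(z,\fs)\,c_{\fu\ft}
\]
modulo basis elements of shapes $\mu>\lambda$, with scalars that do not depend on $\ft$. These scalars define the graded cell module $C(\lambda)$.

\begin{defi}
For $\fs,\ft\in\Std(\lambda)$ we put
\[
\psi_{\fs\ft}=\psi_{d(\fs)}\,e_\lambda\,\psi_{d(\ft)}^*\in\A,\qquad \deg\ft=\deg\psi_{d(\ft)}e_\lambda .
\]
\end{defi}

These are the elements of \cite[Section 6]{PR}. In type $B$, our first row is the second component of the bitableaux used there. In type $A$, our tableaux are the transposes of the two-column tableaux used there, and the $y$-factor of \cite{HM} is trivial for such shapes since $l>2$.

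\medskip
We begin with the Garnir relations.

\begin{lem}\label{garnir}
Let $h=h(\lambda)$ and suppose that $w\ft^\lambda$ is not standard. Then $w$ has a reduced expression $s_{r_1}\cdots s_{r_p}$ such that $\psi_{r_1}\cdots\psi_{r_p}e_\lambda\in J_{h+1}$.
\end{lem}

\begin{dem}
There are entries $c<c'$ in neighbouring boxes of $\ft^\lambda$ with $w(c)>w(c')$. The boxes lie in the same row or, in type $A$, possibly in the same column. In either case $c'-c$ is $1$ or $2$.

If $c'=c+1$, then $w$ has a reduced expression ending in $\sigma=s_c$. If $c'=c+2$, then it has one ending in $\sigma=s_cs_{c+1}$ when $w(c+1)>w(c+2)$, and one ending in $\sigma=s_{c+1}s_c$ otherwise. By (\ref{K1}) it is enough to show that $e(\sigma\bi^\lambda)\in J_{h+1}$.

Suppose that $c>2h$. Then $\sigma=s_c$, and $\sigma\bi^\lambda$ is $\bz_h$ followed by a word containing two successive letters $i+1,i$. As $l>2$, it differs from every $\bi^\mu$ with $h(\mu)=h$. So Lemma \ref{tail} applies.

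Suppose next that the two boxes form a column. Then $c=2j+1$ for some $j$, and $\sigma\bi^\lambda$ begins with $(\bz_j,\beta+j)$. So Lemma \ref{zigzag}(ii) applies.

In the remaining case $c\leq2h$ and the boxes lie in a row. Write $c=2j+1$ or $c=2j+2$, and put $a=\alpha+j$ and $b=\beta+j$. Then $\sigma\bi^\lambda$ begins with $(\bu,i)$, as given by the following table.
\[
\begin{array}{c|c|c|c|c}
c & \sigma & \bu & i & \text{addable residues of }\bu\\ \hline
2j+1 & s_cs_{c+1} & \bz_j & a+1 & a,\ b\\
2j+1 & s_{c+1}s_c & (\bz_j,b) & a+1 & a,\ b+1\\
2j+2 & s_c\text{ or }s_cs_{c+1} & (\bz_j,a) & b+1 & a+1,\ b\\
2j+2 & s_{c+1}s_c & (\bz_j,a,a+1) & b+1 & a+2,\ b
\end{array}
\]
Since $b-a\neq0,1$, the letter $i$ is never addable. Hence $e(\sigma\bi^\lambda)=0$ by Lemma \ref{branch}(i).
\end{dem}

\begin{lem}\label{span}
Let $h=h(\lambda)$. Modulo $J_{h+1}$, the left ideal $\A e_\lambda$ is spanned by the elements $\psi_{d(\ft)}e_\lambda$ with $\ft\in\Std(\lambda)$.
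\end{lem}

\begin{dem}
Let $\bar e$ be the image of $e_\lambda$ in $\A/J_{h+1}$. Let $M_p$ be the span of all $\psi_{r_1}\cdots\psi_{r_j}\bar e$ with $j\leq p$, and put $M_{-1}=0$. Lemma \ref{tail} gives $\LL\bar e=\C\bar e$. By (\ref{K2}) and induction, each $M_p$ is stable under $\LL$. Thus $\A\bar e=\bigcup_pM_p$.

By (\ref{K1}) and (\ref{K2}), the operators induced by the $\psi_r$ on $\bigoplus_pM_p/M_{p-1}$ square to zero and satisfy the braid relations. Braid moves connect any two reduced expressions of a permutation, and they transform any non-reduced word into one with two equal adjacent letters. So $M_p/M_{p-1}$ is spanned by the classes of the $\psi_w\bar e$ with $w$ of length $p$, and these classes do not depend on the reduced expressions. By Lemma \ref{garnir}, such a class is zero unless $w\ft^\lambda$ is standard. The Lemma follows by induction on $p$.
\end{dem}

We can now prove the main theorem.

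\begin{teo}\label{main}
Let $\A$ be $b_n(m)$ or $Tl_n(q)$, with the grading of Theorem \ref{graded}. Then
\[
\{\psi_{\fs\ft}\mid\lambda\in\Lambda,\ \fs,\ft\in\Std(\lambda)\}
\]
is a graded cellular basis of $\A$. The $\psi_{\fs\ft}$ with $h(\lambda)\geq h$ form a basis of $J_h$.
\end{teo}

\begin{dem}
By Lemma \ref{tail} we have
\[
J_h=J_{h+1}+\sum_{h(\lambda)=h}(\A e_\lambda)(\A e_\lambda)^* .
\]
The ideal $J_{h+1}$ is $*$-stable. So Lemma \ref{span} and downward induction on $h$ show that $J_h$ is spanned by the $\psi_{\fs\ft}$ with $h(\lambda)\geq h$. In particular the $\psi_{\fs\ft}$ span $J_0=\A$. By (\ref{dim}) they form a basis.

By construction $\psi_{\fs\ft}^*=\psi_{\ft\fs}$, and $\psi_{\fs\ft}$ is homogeneous of degree $\deg\fs+\deg\ft$. Finally, let $z\in\A$ and $\fs\in\Std(\lambda)$. Lemma \ref{span} gives scalars $r_\fu$ with
\[
z\,\psi_{d(\fs)}e_\lambda\equiv\sum_{\fu\in\Std(\lambda)}r_\fu\,\psi_{d(\fu)}e_\lambda \mod J_{h(\lambda)+1}.
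\]
Multiplying on the right by $\psi_{d(\ft)}^*$ gives the third condition.
\end{dem}

In type $A$ our order is the dominance order on two-column partitions. In type $B$ the total order of \cite{PR} refines ours. So the basis is also cellular for that order, with the same cell modules.

\section{The standard modules.}

It remains to check that the modules we have graded are those of the diagram calculus.

\begin{teo}\label{standard}
We have $J_h=D_h$ for all $h$, and $C(\lambda)\cong\Delta(\lambda)$ for all $\lambda\in\Lambda$. In particular, the standard modules of $b_n(m)$ and $Tl_n(q)$ are graded modules.
\end{teo}

\begin{dem}
Let $2h\leq n$ and put $E_h=U_1U_3\cdots U_{2h-1}\in D_h$. For $r=2j+1<2h$, Lemma \ref{zigzag}(i) shows that $N_r$ acts on $f_h$ by $v^{2(\beta+j)}-v^{2(\alpha+j+1)}$. This scalar is nonzero by (\ref{ab}). Hence $f_h$ is a multiple of $N_1N_3\cdots N_{2h-1}f_h$. For distinct odd $r$ the subalgebras $\langle U_r,L_r\rangle$ commute with each other, so (\ref{ZN}) gives
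\begin{equation}\label{fE}
f_h\in\A'E_h\A,\qquad\text{where }\A'=\langle U_r,L_r\mid r<2h\rangle .
\end{equation}
Thus $J_h\subseteq D_h$. The dimensions agree by Theorems \ref{diagrams} and \ref{main}, so $J_h=D_h$.

Now assume that we are in type $B$ and that $2h<n$. Let $E_h^\bullet\in D_h^\bullet$ be the diagram $E_h$ with a blob on the line $2h+1$. We claim that
\begin{equation}\label{blobline}
L_{2h+1}E_h=q^{2h}\bigl(QE_h-(Q-Q^{-1})E_h^\bullet\bigr).
\end{equation}
For $h=0$ this is the definition of $L_1$. From $L_{r+2}=g_{r+1}g_rL_rg_rg_{r+1}$ and (\ref{slide}) we get $L_{r+2}U_r=q^2U_rU_{r+1}L_rU_r$. For $h>0$ it follows that
\[
L_{2h+1}E_h=q^2\,U_{2h-1}U_{2h}\,(L_{2h-1}E_{h-1})\,U_{2h-1}.
\]
Concatenation of diagrams shows that $X\mapsto U_{2h-1}U_{2h}XU_{2h-1}$ sends $E_{h-1}$ to $E_h$ and $E_{h-1}^\bullet$ to $E_h^\bullet$. This proves (\ref{blobline}) by induction.

Since $L_{2h+1}$ commutes with $\A'$, (\ref{fE}) and (\ref{blobline}) give $(L_{2h+1}-q^{2h}Q)f_h\in D_h^\bullet$. Let $\lambda=(n-h,h)$. By Lemma \ref{zigzag}(i), $L_{2h+1}$ acts on $e_\lambda=f_he_\lambda$ by the scalar $q^{2h}Q^{-1}$, which differs from $q^{2h}Q$. Hence $e_\lambda\in D_h^\bullet$. Comparing dimensions again, we see that $D_h^\bullet$ is spanned by $J_{h+1}$ and the $\psi_{\fs\ft}$ of shape $\lambda$.

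In both types, the quotient attached to any $\lambda\in\Lambda$ in Theorem \ref{diagrams} therefore has the $\psi_{\fs\ft}$ of shape $\lambda$ as a basis. So it is a direct sum of $|\Std(\lambda)|$ copies of $C(\lambda)$, and also of $|\Std(\lambda)|$ copies of $\Delta(\lambda)$. The Krull-Schmidt theorem gives $C(\lambda)\cong\Delta(\lambda)$.
\end{dem}

\section{Examples.}

We apply the method to the two algebras worked out in \cite[Section 7]{PR}.

\begin{exa}
Let $\A=Tl_3(q)$ with $l=3$. The shape $(3,0)$ contributes the basis element $e(0,1,2)$. For $\lambda=(2,1)$ we have $\bi^\lambda=(0,2,1)$, and $d(\ft)$ is $1$ or $s_2$. This gives the basis elements
\[
e_\lambda,\qquad\psi_2e_\lambda,\qquad e_\lambda\psi_2,\qquad\psi_2e_\lambda\psi_2,
\]
of degrees $0,1,1,2$. The graded dimension is $2+2t+t^2$.
\end{exa}

\begin{exa}
Let $\A=b_3(2)$ with $l=5$, so that $(\alpha,\beta)=(4,1)$. By Lemma \ref{branch}(i), a residue sequence with nonzero idempotent begins with $(4,0)$, $(4,1)$, $(1,4)$ or $(1,2)$.

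For $\lambda=(2,1)$ we have $\bi^\lambda=(4,1,0)$. The words $\sigma\bi^\lambda$ of Lemma \ref{garnir} are $(0,4,1)$ and $(1,0,4)$, and both are excluded by this list. The standard tableaux correspond to $1,s_1,s_2$ and have degrees $0,0,1$.

For $\lambda=(1,2)$ we have $\bi^\lambda=(4,1,2)$. The only word $\sigma\bi^\lambda$ is $(4,2,1)$, which is again excluded. The standard tableaux correspond to $1,s_1,s_2s_1$ and all have degree $0$.

Adding the shapes $(3,0)$ and $(0,3)$, we find the graded dimension $(2+t)^2+3^2+2=15+4t+t^2$. In both examples the degrees agree with those in \cite{PR}.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BGJST} J. Bellet\^ete, A. M. Gainutdinov, J. L. Jacobsen, H. Saleur and T. S. Tavares, Topological defects in lattice models and affine Temperley-Lieb algebra, arXiv:1811.02551.

\bibitem{Bow} C. Bowman, The many integral graded cellular bases of Hecke algebras of complex reflection groups, Amer. J. Math. {\bf 144} (2022), 437--504.

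\bibitem{BCHM} C. Bowman, A. Cox, A. Hazi and D. Michailidis, Path combinatorics and light leaves for quiver Hecke algebras, arXiv:2009.01705.

\bibitem{BDDMP} C. Bowman, Z. Daugherty, M. De Visscher, R. Muth and L. Poulain d'Andecy, The orientifold Temperley-Lieb algebra, arXiv:2601.04012.

\bibitem{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras, Invent. Math. {\bf 178} (2009), 451--484.

\bibitem{BKW} J. Brundan, A. Kleshchev and W. Wang, Graded Specht modules, J. Reine Angew. Math. {\bf 655} (2011), 61--87.

\bibitem{CGM} A. Cox, J. Graham and P. Martin, The blob algebra in positive characteristic, J. Algebra {\bf 266} (2003), 584--635.

\bibitem{GHJ} F. Goodman, P. de la Harpe and V. Jones, Coxeter Graphs and Towers of Algebras, Springer, 1989.

\bibitem{GL} J. Graham and G. Lehrer, Cellular algebras, Invent. Math. {\bf 123} (1996), 1--34.

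\bibitem{GL2} J. Graham and G. Lehrer, Cellular algebras and diagram algebras in representation theory, Adv. Stud. Pure Math. {\bf 40} (2004), 141--173.

\bibitem{HMR} T. Halverson, M. Mazzocco and A. Ram, Commuting families in Hecke and Temperley-Lieb algebras, arXiv:0710.0596.

\bibitem{Har} M. H\"arterich, Murphy bases of generalized Temperley-Lieb algebras, Arch. Math. {\bf 72} (1999), 337--345.

\bibitem{HM} J. Hu and A. Mathas, Graded cellular bases for the cyclotomic Khovanov-Lauda-Rouquier algebras of type A, Adv. Math. {\bf 225} (2010), 598--642.

\bibitem{KMR} A. Kleshchev, A. Mathas and A. Ram, Universal graded Specht modules for cyclotomic Hecke algebras, arXiv:1102.3519.

\bibitem{LR} D. Lobos and S. Ryom-Hansen, Graded cellular basis and Jucys-Murphy elements for generalized blob algebras, J. Pure Appl. Algebra {\bf 224} (2020), 106277.

\bibitem{MS} P. Martin and H. Saleur, The blob algebra and the periodic Temperley-Lieb algebra, Lett. Math. Phys. {\bf 30} (1994), 189--206.

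\bibitem{MW} P. Martin and D. Woodcock, Generalized blob algebras and alcove geometry, LMS J. Comput. Math. {\bf 6} (2003), 249--296.

\bibitem{Mat} A. Mathas, Seminormal forms and Gram determinants for cellular algebras, J. Reine Angew. Math. {\bf 619} (2008), 141--173.

\bibitem{Naz} M. Nazarov, Young's orthogonal form for Brauer's centralizer algebra, J. Algebra {\bf 182} (1996), 664--693.

\bibitem{PR} D. Plaza and S. Ryom-Hansen, Graded cellular bases for Temperley-Lieb algebras of type A and B, J. Algebraic Combin. {\bf 40} (2014), 137--177; arXiv:1203.2592.

\end{thebibliography}
\end{document}
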